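\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\BUC{{\rm BUC}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Generic well-posedness and terrace solutions\\ for measurable multistable nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reaction-diffusion equations with several stable steady states are usually studied under a Lipschitz condition, at least a one-sided one, which provides a unique solution and a comparison principle. In this paper we keep the one-sided condition only near the stable states. Elsewhere the reaction function is merely bounded and measurable: it may jump at the unstable states and be nowhere continuous on whole intervals. Uniqueness then fails in general. We show that, in every dimension, solutions still exist and never cross if their initial data are uniformly separated. As a consequence, the Cauchy problem is well-posed for generic initial data. In dimension one, under a condition that makes the stable states attainable in finite time, we prove that all solutions with front-like data converge uniformly to terrace solutions if and only if no wave of the terrace is stationary.
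\end{abstract}

\section{Introduction}

The scalar ordinary differential equation $U'=f(U)$ needs very little regularity. On an interval where $f$ is measurable and lies between two positive constants, it is solved by inverting a primitive of $1/f$. Uniqueness can be lost at a repelling steady state, but no other trajectory reaches such a state. Once diffusion is added there is no formula for the solution, and the usual theory relies on a Lipschitz or a monotonicity condition on $f$.

We will show that the simple picture given by the ODE remains true for the reaction-diffusion equation
\begin{equation}\label{eq:rd}
\partial_tu=\Delta u+f(u),\qquad t>0,\ x\in\R^N,
\end{equation}
and we will use this to describe the large-time behavior of its solutions.

The reaction function $f:\R\to\R$ is always Borel measurable, with $M:=\sup|f|<\infty$. Our first hypothesis is that it is multistable. We are given a set $\Theta$ of steady states $1=\theta_0>\theta_1>\dots>\theta_{2I}=0$, with $I\ge1$, such that
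\begin{equation}\label{H1}
\begin{aligned}
&f=0\text{ on }\Theta,\qquad \inf\nolimits_E|f|>0\text{ for every compact set }E\subset\R\setminus\Theta,\\
&f>0\text{ on }(-\infty,0)\text{ and on each }(\theta_{2i+1},\theta_{2i}),\\
&f<0\text{ on }(1,\infty)\text{ and on each }(\theta_{2i},\theta_{2i-1}).
\end{aligned}
\end{equation}
We call the $\theta_{2i}$ stable and the $\theta_{2i+1}$ unstable. The second hypothesis concerns only a small neighborhood of the stable states. There are $K>0$ and $0<r<\frac12\min_i(\theta_i-\theta_{i+1})$ such that
\begin{equation}\label{H2}
u\mapsto f(u)-Ku\ \text{ is nonincreasing on each }(\theta_{2i}-r,\theta_{2i}+r).
\end{equation}
The third one is needed only for terrace solutions. There are $k_0>0$ and $\alpha\in[0,1)$ such that
\begin{equation}\label{H3}
|f(u)|\ge k_0|u-\theta_{2i}|^\alpha\quad\text{for }0<|u-\theta_{2i}|<r,\quad i=0,\dots,I.
\end{equation}

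For smooth $f$ and $N=1$, an invasion of $0$ by $1$ splits into traveling waves with ordered speeds. This was found by Fife and McLeod \cite{FM}, and the family of waves is now called a propagating terrace \cite{DGM,Pol}. Giletti, Kim and Kim \cite{GKK} considered reactions which jump at the stable states and are $C^1$ and Lipschitz elsewhere. They constructed the terrace and observed that its waves can be glued into one exact solution, the terrace solution. They conjectured that it attracts a large class of solutions, and Giletti and Kim \cite{GK} proved this for monotone initial data. Earlier, Dr\'abek and Tak\'a\v c \cite{DT} had obtained convergence to a single wave for a class of H\"older continuous bistable reactions.

In all of these works the Cauchy problem has a unique solution. A discontinuity at an unstable state is excluded in \cite{GKK,GK} because it destroys this property, although it occurs in models as basic as McKean's \cite{McK}. Nonuniqueness caused by non-Lipschitz reactions has been studied since Fujita and Watanabe \cite{FW}; see \cite{LRS}, and see \cite{FN,Deg} for uniqueness and nonuniqueness results with jump nonlinearities and particular classes of data. For bounded measurable $f$, Hofbauer and Simon \cite{HS} proved existence in a generalized sense, in which $f(u)$ is replaced by the interval between the lower and upper envelopes of $f$. If these envelopes differ on an interval, then generalized solutions are nonunique for an open set of data, even for the ODE. We know of no earlier result giving existence for the equation itself, or generic uniqueness, when $f$ is only measurable.

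We prove existence under \eqref{H1}, and generic well-posedness under \eqref{H1}--\eqref{H2}. Under \eqref{H1}--\eqref{H3} we then determine exactly when terrace solutions attract all front-like solutions, with no assumption of monotonicity or uniqueness.

\section{Definitions and main results}

We write $L=\partial_t-\Delta$. The space of bounded and uniformly continuous functions on $\R^N$, with the supremum norm, is denoted by $\BUC$.

\begin{defi}\label{def:sol}
A {\bf solution} of \eqref{eq:rd} is a function which is bounded and uniformly continuous on $[0,T]\times\R^N$ for every $T$, belongs to $W^{1,2}_{p,\rm loc}((0,\infty)\times\R^N)$ for every $p<\infty$, and satisfies $Lu=f(u)$ almost everywhere.
\end{defi}

\begin{defi}
A uniformly bounded sequence of Borel functions $f_n$ is an {\bf admissible approximation} of $f$ if $f_n\to f$ in $L^1_{\rm loc}(\R)$ and $\liminf_n\inf_E(f_n\operatorname{sgn}f)>0$ for every compact set $E\subset\R\setminus\Theta$.
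\end{defi}

Examples are the mollifications of $f$ and the constant sequence $f_n=f$.

\begin{theo}[Existence and compactness]\label{th:exist}
Let $f$ satisfy \eqref{H1}. For every $u_0\in\BUC$ there is a solution with initial datum $u_0$.

Furthermore, let $u_n$ solve \eqref{eq:rd} with reaction $f_n$, where $(f_n)$ is an admissible approximation of $f$. If the $u_n(0,\cdot)$ have a common bound and a common modulus of continuity, then a subsequence of $(u_n)$ converges locally uniformly in $[0,\infty)\times\R^N$ to a solution of \eqref{eq:rd}.
\end{theo}

The next theorem is our main result.

\begin{theo}[Comparison and generic well-posedness]\label{th:main}
Let $f$ satisfy \eqref{H1}--\eqref{H2} and let $N\ge1$. Any two solutions $u,v$ of \eqref{eq:rd} satisfy
\begin{equation}\label{eq:comp}
\inf_{\R^N}\big(v(0,\cdot)-u(0,\cdot)\big)>0\quad\Longrightarrow\quad u\le v\ \text{ in }[0,\infty)\times\R^N.
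\end{equation}
Moreover, the set $\mathcal G\subset\BUC$ of initial data having exactly one solution has the following properties:
\begin{enumerate}[$(i)$]
\item for every $u_0\in\BUC$, we have $u_0+\lambda\in\mathcal G$ for all but countably many $\lambda\in\R$;
\item $\mathcal G$ is a dense $G_\delta$ subset of $\BUC$;
\item if $u_0\in\mathcal G$, if $(f_n)$ is an admissible approximation of $f$, and if $u_n$ is any solution with reaction $f_n$ such that $u_n(0,\cdot)\to u_0$ in $\BUC$, then $u_n$ converges locally uniformly to the solution starting from $u_0$.
\end{enumerate}
\end{theo}

Exceptional data do occur: if $f$ has nonzero one-sided limits at $\theta_1$, then the constant $\theta_1$ is not in $\mathcal G$. It also matters that $f$ changes sign at its zeros. If $f(u)=|u-\theta|^{1/2}$ near $\theta$, then all data lying slightly below $\theta$ have a solution which becomes identically $\theta$ in finite time, and which may leave at any later time. We do not know whether \eqref{H2} can be removed.

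We now take $N=1$ and adapt the terminology of \cite{GKK}.

\begin{defi}\label{def:terrace}
A {\bf propagating terrace} consists of platforms $1=p_0>p_1>\dots>p_J=0$ in $\Theta$, speeds $c_1\le\dots\le c_J$, and profiles $\phi_j\in W^{2,\infty}_{\rm loc}(\R)$ such that
\[
\phi_j''+c_j\phi_j'+f(\phi_j)=0\ \text{ a.e.},\qquad \phi_j(-\infty)=p_{j-1},\qquad\phi_j(+\infty)=p_j,
\]
and $\phi_j'$ is negative on an open interval and zero elsewhere. The wave $\phi_j$ is {\bf compact} if this interval is bounded, in which case we normalize it to be $(0,w_j)$.
\end{defi}

\begin{defi}
Given a terrace of compact waves, and $\xi\in\R^J$ such that $\xi_j+w_j\le\xi_{j+1}$ whenever $c_j=c_{j+1}$, the function
\[
\Phi(t,x;\xi):=\sum_{j=1}^J\big(\phi_j(x-\xi_j-c_jt)-p_j\big)
\]
is called a {\bf terrace solution}.
\end{defi}

Indeed, $\Phi$ solves \eqref{eq:rd} as soon as the intervals $\xi_j+c_jt+(0,w_j)$ are disjoint and arranged in the order of their indices, which holds for all large $t$. We say that a solution $u$ is {\bf front-like} if
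\[
\liminf_{x\to-\infty}u(0,x)>\theta_1,\qquad\limsup_{x\to+\infty}u(0,x)<\theta_{2I-1}.
\]

\begin{theo}[Convergence to a terrace solution]\label{th:terrace}
Let $f$ satisfy \eqref{H1}--\eqref{H3} and let $N=1$. There is a propagating terrace, with stable platforms and compact waves, such that:
\begin{enumerate}[$(i)$]
\item for every front-like solution $u$ there are a terrace solution $\Phi$ and $R>0$ such that
\[
\sup_{|x|\ge R}|u(t,x)-\Phi(t,x)|\to0\quad\text{as }t\to\infty;
\]
\item if no $c_j$ is zero, then this convergence is uniform on $\R$;
\item if some $c_j$ is zero, then there is a front-like solution which does not converge uniformly to any terrace solution.
\end{enumerate}
\end{theo}

Let us comment on the method. If $f(u)+Ku$ is nondecreasing, then \eqref{eq:comp} is elementary, because $u+\ep e^{-Kt}$ is a subsolution. For a measurable $f$ nothing is known about $f(u+\ep)-f(u)$. We therefore compare $u$ and $v$ only at equal levels, and we measure the distance between their level sets in space and time. This idea, and the passage from \eqref{eq:comp} to generic uniqueness, come from the level set theory of mean curvature flow \cite{CGG,ES}; see \cite{Kim,FY} for related results on free boundary problems. The reduction to flat contacts in Section~\ref{sec:unique} is modeled on the constancy lemma of \cite{GG}. The main difficulty lies where $\nabla u$ is small. There, a rapidly oscillating reaction may act through its harmonic mean or through its arithmetic mean, depending on the size of the gradient, as shown in homogenization by Cesaroni, Dirr and Novaga \cite{CDN}. A measurable $f$ can oscillate at all scales, and Lemmas~\ref{lem:compact}, \ref{lem:flat} and~\ref{lem:tilt} deal with this.

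\paragraph{Plan of the paper:} Section~\ref{sec:exist} proves Theorem~\ref{th:exist} by a compensated compactness argument. In Section~\ref{sec:unique} we study three kinds of contact between solutions and deduce Theorem~\ref{th:main}. Section~\ref{sec:terrace} contains the proof of Theorem~\ref{th:terrace}.

\section{Existence of solutions}\label{sec:exist}

We use the interior $L^p$ estimates, the weak and strong maximum principles and Hopf's lemma for the operator $L$; see \cite{Lie}. In particular, the spatial gradient of a solution is continuous for $t>0$. Solutions satisfy Duhamel's formula
\[
u(t)=e^{(t-s)\Delta}u(s)+\int_s^te^{(t-\tau)\Delta}f(u(\tau))\,d\tau,
\]
so their bound and modulus of continuity on $[0,T]\times\R^N$ depend only on $T$, $M$, $N$ and those of the initial datum. We also use two facts on Sobolev functions \cite{MM}. The derivative $Du$ vanishes a.e.\ on the preimage under $u$ of any null set. If $H$ is a primitive of a bounded Borel function $h$, then $D(H(u))=h(u)Du$ a.e.

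The following lemma is in the spirit of compensated compactness \cite{Tar}.

\begin{lem}\label{lem:compact}
Let $g_n,g$ be Borel functions on a compact interval $E$, with values in $[\delta,M]$ for some $\delta>0$, such that $g_n\to g$ in $L^1(E)$. Let $\Omega\subset\R^{1+N}$ be open, and let $u_n:\Omega\to E$ belong to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$ and satisfy $Lu_n=g_n(u_n)$. If $u_n\to u$ locally uniformly, then $g_n(u_n)\rightharpoonup g(u)$ weakly-$*$ in $L^\infty(\Omega)$ and $Lu=g(u)$ a.e.
\end{lem}

\begin{proof}
The sequence $u_n$ is bounded in $W^{1,2}_{p,\rm loc}$, and $\nabla u_n\to\nabla u$ locally uniformly. Set
\[
a_n=\partial_tu_n,\qquad b_n=g_n(u_n),\qquad b=g(u),\qquad\beta=Lu.
\]
Then $b_n\rightharpoonup\beta$ weakly-$*$, and we must show that $\beta=b$. Below, weak limits are taken in $L^2_{\rm loc}$.

Let $k\ge0$ be an integer. Suitable primitives of $g_n^k$ converge uniformly to a primitive of $g^k$. Composing with $u_n$ and differentiating, we get
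\begin{equation}\label{eq:moments}
b_n^k\nabla u_n\rightharpoonup b^k\nabla u,\qquad b_n^ka_n\rightharpoonup b^k\partial_tu.
\end{equation}
The first limit with $k=1$ gives $\beta\nabla u=b\nabla u$. It thus remains to consider the set $\Gamma=\{\nabla u=0\}$, on which $\Delta u=0$ and $\partial_tu=\beta$ a.e.

The identity $a_n\Delta u_n=\operatorname{div}(a_n\nabla u_n)-\frac12\partial_t|\nabla u_n|^2$ holds in distributions, and shows that $a_n\Delta u_n\rightharpoonup\partial_tu\,\Delta u$. Hence $a_n^2=a_n\Delta u_n+a_nb_n\rightharpoonup b\beta$ on $\Gamma$, and
\begin{equation}\label{eq:square}
(a_n-b)^2\rightharpoonup b(b-\beta)\quad\text{on }\Gamma.
\end{equation}
Fix $\eta>0$ and let $\chi_n=\min\{1,|b_n-b|/\eta\}$. Along a subsequence, $\chi_n\rightharpoonup\chi$. By \eqref{eq:moments} we have $(b_n-b)^ka_n\rightharpoonup0$ for every $k\ge1$, so polynomial approximation gives $\chi_na_n\rightharpoonup0$. We now pass to the limit in the pointwise inequalities
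\[
(a_n-b)^2\ge\chi_n(b^2-2ba_n),\qquad b-b_n\le\eta+(b-\delta)\chi_n.
\]
Using \eqref{eq:square}, we find that
\[
b\chi\le b-\beta\le\eta+(b-\delta)\chi\quad\text{a.e.\ on }\Gamma.
\]
Therefore $\chi\le\eta/\delta$, and $0\le b-\beta\le\eta(1+M/\delta)$ on $\Gamma$. Since $\eta$ is arbitrary, $\beta=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
We start with the second statement. By Duhamel's formula and the $L^p$ estimates, a subsequence converges locally uniformly to a function $u$ with the regularity required in Definition~\ref{def:sol}. Near a point where $u\notin\Theta$, Lemma~\ref{lem:compact} applies to $u_n$ or to $-u_n$, and gives $Lu=f(u)$. On $\{u\in\Theta\}$ we have $Lu=0=f(u)$ a.e. Thus $u$ is a solution. Existence follows by taking for $f_n$ the mollifications of $f$, which are bounded and Lipschitz continuous.
\end{proof}

\section{Generic uniqueness of solutions}\label{sec:unique}

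By a backward cylinder with vertex $(t_0,x_0)$ we mean a set $[t_0-\varrho,t_0]\times\{|x-x_0|\le\varrho\}$. Our first lemma concerns a contact with nonzero gradient. It uses the classical change of unknown by a one-dimensional steady profile, as in \cite{Ilm}.

\begin{lem}\label{lem:touch}
Let $Q$ be a backward cylinder with vertex $(t_0,x_0)$, and let $u,v\in W^{1,2}_p(Q)$ for all $p<\infty$. Suppose that
\[
Lu\le f(u)-k_1,\qquad Lv\ge f(v)+k_2,\qquad v-u\ge k_3(t_0-t)\quad\text{in }Q,
\]
where $k_1,k_2,k_3\ge0$ are not all zero. If $u=v$ at the vertex, then $\nabla u=\nabla v=0$ there.
\end{lem}

\begin{proof}
The gradients agree at the vertex. Suppose that their length is $q>0$, and let $\zeta=u(t_0,x_0)$. Define $H$ near $\zeta$ by
\[
H'(\sigma)=\Big(q^2-2\int_\zeta^\sigma f\Big)^{-1/2},\qquad\text{so that }H''=f\,(H')^3.
\]
The chain rule gives
\[
L[H(u)]=H'(u)\big(Lu-f(u)\big)+f(u)H'(u)\big(1-H'(u)^2|\nabla u|^2\big),
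\]
and likewise for $v$. The last factor is continuous and vanishes at the vertex, while $H'\ge1/(2q)$ near $\zeta$. In a smaller cylinder, the function $w=H(v)-H(u)-k_3(t_0-t)/(2q)$ therefore satisfies $w\ge0$ and $Lw\ge(k_1+k_2+k_3)/(4q)>0$. As $w$ vanishes at the vertex, this contradicts the strong maximum principle.
\end{proof}

The second lemma compares the local extrema of a solution with the ODE. We call $\zeta$ a Lebesgue point of $f$ if $\int_{\zeta-\eta}^{\zeta+\eta}|f-f(\zeta)|=o(\eta)$ as $\eta\to0^+$.

\begin{lem}\label{lem:flat}
Let $u$ be a solution and let $t_0,\varrho>0$. If $\zeta=u(t_0,x_0)\notin\Theta$ is a Lebesgue point of $f$, then as $\eta\to0^+$,
\[
\inf_{|x-x_0|\le\varrho}u(t_0-\eta,x)-o(\eta)\ \le\ \zeta-f(\zeta)\eta\ \le\sup_{|x-x_0|\le\varrho}u(t_0-\eta,x)+o(\eta).
\]
\end{lem}

\begin{proof}
We prove the second inequality; the first one follows by changing signs. If it fails, there are $a>f(\zeta)$ and $\eta_n\to0$ such that the supremum at time $t_0-\eta_n$ is at most $\zeta-a\eta_n$. The functions
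\[
u_n(t,x)=\eta_n^{-1}\big(u(t_0+\eta_nt,x_0+\sqrt{\eta_n}\,x)-\zeta\big)
\]
solve $Lu_n=g_n(u_n)$, where $g_n(\sigma)=f(\zeta+\eta_n\sigma)\to f(\zeta)$ in $L^1_{\rm loc}$. Let $\mu_n\ge0$ be the negative part of $u_n(-1,\cdot)+a$. The positive part is $O(1/\eta_n)$ and vanishes for $|x|\le\varrho/\sqrt{\eta_n}$. Hence, locally uniformly in $[-1,0]\times\R^N$,
\[
u_n(t)=-a-e^{(t+1)\Delta}\mu_n+D_n(t)+o(1),\qquad D_n(t)=\int_{-1}^te^{(t-\tau)\Delta}g_n(u_n(\tau))\,d\tau.
\]
Since $|D_n|\le M$ and $u_n(0,0)=0$, the numbers $(e^\Delta\mu_n)(0)$ are bounded. The heat kernel satisfies $G(t+1,x-y)\le C\,G(1,y)$ for all $y$, when $(t,x)$ stays in a compact subset of $\Omega=(-1,0)\times\R^N$. It follows that $u_n$ is locally bounded in $\Omega$, so that a subsequence converges locally uniformly there. Lemma~\ref{lem:compact}, applied locally, gives $g_n(u_n)\rightharpoonup f(\zeta)$ weakly-$*$ in $L^\infty(\Omega)$. Thus $D_n(0,0)\to f(\zeta)$ and $0\le-a+f(\zeta)$, a contradiction.
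\end{proof}

The third lemma excludes contacts in which the level sets move at a very large but finite speed. It is essential that it holds uniformly in the level, whether or not this level is a Lebesgue point.

\begin{lem}\label{lem:tilt}
Given $A>B>0$ and $\delta,\varrho>0$, there is $\Lambda_0>0$ with the following property. Let $Q=[-\varrho,0]\times\{|x|\le\varrho\}$, and let $u,v$ solve $Lu=f(u)$, $Lv=f(v)$ near $Q$, with $u(0,0)=v(0,0)=\zeta$. Assume that on $Q$ they take values in $[\zeta-\delta,\zeta+\delta]$, and that $f\ge\delta$ on this interval. Let $0<\Lambda\le\Lambda_0$ and $e\in\R^N$ with $|e|\le\Lambda^2$. If, for all $(t,x),(s,y)\in Q$,
\begin{equation}\label{eq:tilt}
At-Bs+e\cdot(x-y)+\Lambda|x-y|^2<0\quad\Longrightarrow\quad\min\{u(t,x),\zeta\}<v(s,y),
\end{equation}
then $e=0$.
\end{lem}

\begin{proof}
Translate the unknown so that $\zeta=0$, and suppose that $a:=|e|^2>0$. The constants $C,R,\eta$ below depend only on $A,B,\delta,M$. The number $\Lambda$ is taken small in terms of these quantities, $\varrho$ and $N$. Set
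\[
\kappa=\frac{A-B}5,\qquad A'=A-2\kappa,\qquad B'=B+2\kappa,\qquad P^-=\frac\delta{2A},\qquad P^+=\frac{2M}B,
\]
and define on $Q$
\[
d=\kappa|t|+\Lambda|x|^2,\qquad\psi=(A-\kappa)t+e\cdot x+2\Lambda|x|^2,\qquad\varphi=(B+\kappa)t+e\cdot x-2\Lambda|x|^2.
\]
Taking one of the two points in \eqref{eq:tilt} to be the origin, we obtain
\begin{equation}\label{eq:signs}
u<0\ \text{ where }\psi<d,\qquad v>0\ \text{ where }\varphi+d>0.
\end{equation}
The region $\{t\le0,\ \varphi+d>0\}$ is contained in $\{|x|\le\Lambda,\ |t|\le\Lambda^3/B\}$. There we have $L(\varphi+d)\le A$ and $Lv\ge\delta$, so the maximum principle gives
\begin{equation}\label{eq:crude}
v\ge P^-(\varphi+d)\quad\text{where }\varphi+d\ge0.
\end{equation}

Let $P_u=e\cdot\nabla u(0,0)/a$ and $P_v=e\cdot\nabla v(0,0)/a$. Apply \eqref{eq:tilt} with $t=s=0$, $x=-\sigma e/a$ and $y=kx$, where $0<k<1$ and $\sigma>0$ is small. Since $u(0,x)<0$, we get $u(0,x)<v(0,kx)$. Letting $\sigma\to0$ and then $k\to1$, we find that
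\begin{equation}\label{eq:slopes}
P_u\ge0,\qquad P_v\le P_u.
\end{equation}
We will contradict this by means of a traveling wave barrier.

\medskip\noindent{\it Two trajectories in the phase plane.} Fix $0<\eta\le P^-/4$ such that $8\eta M\le\kappa(P^-)^2$. For $w\ge0$, solve
\[
a\frac{dP_1}{dw}=A'-\frac{f(w)}{P_1},\quad P_1(0)=P_u-\eta;\qquad a\frac{dP_2}{dw}=B'-\frac{f(w)}{P_2},\quad P_2(0)=P_u+\eta.
\]
We stop at the first level $w_*\ge0$ at which $P_1\ge P^+$ or $P_2\le P^-$. Before that, and as long as $w\le\delta$ and $D:=P_1-P_2\ge-2\eta$, we have $P_2>P^-$, $P_1>P^-/2$, and
\[
a\frac{dD}{dw}=\kappa+\frac{f(w)D}{P_1P_2}\ge\frac\kappa2.
\]
So $D$ increases. Since $D<P^+$, it follows that $w_*\le Ca<\delta$. If $w_*>0$, then both $P_i$ lie in $[P^-/2,2P^+]$ on $[0,w_*]$.

Take $i=1$ if $P_1(w_*)\ge P^+$, and $i=2$ otherwise. Define $W$ by $W'=P_i(W)$ and $W(0)=0$, up to the point $\sigma_*\ge0$ where $W(\sigma_*)=w_*$. Then $\sigma_*\le Ra$ for some $R\ge2/\kappa$. On $(0,\sigma_*)$ we have $aW''=cW'-f(W)$, with $c=A'$ if $i=1$ and $c=B'$ if $i=2$. For a smooth function $\omega$ with values in $(0,\sigma_*)$, this gives
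\begin{equation}\label{eq:residual}
L[W(\omega)]-f(W(\omega))=(L\omega-c)W'-\Big(\frac{|\nabla\omega|^2}a-1\Big)\big(cW'-f(W)\big).
\end{equation}

\medskip\noindent{\it Case $i=1$.} Extend $W$ to $[0,\infty)$ by
\[
W'(\sigma)=P_1(w_*)\Big(1+\frac{\sigma-\sigma_*}{Ra}\Big)\quad\text{for }\sigma\ge\sigma_*.
\]
We claim that $u\le W(\psi)$ wherever $u>0$; note that $\psi\ge d$ there by \eqref{eq:signs}. Otherwise $W^{-1}(u)-\psi$ has a maximum $\lambda>0$ over the closure of $\{u>0\}$ in $Q$, at some point $X$. Set $\omega=\psi+\lambda$. Then $u(X)>0$, and near $X$ we have $\omega>d$ and $u\le W(\omega)$, with equality at $X$. On the parabolic boundary of $Q$ we have $d\ge\Lambda\varrho^2$. Since $a\le\Lambda^4$,
\[
W(\Lambda\varrho^2)\ge P^+\frac{(\Lambda\varrho^2-Ra)^2}{2Ra}>\delta,
\]
so $X$ is not on this boundary.

At points near $X$ where $\omega>\sigma_*$, we use $|\nabla\omega|^2\le2a+32\Lambda\omega$ and $\sigma_*\le Ra$ to get
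\[
L[W(\omega)]\ge\Big(A-\kappa-4N\Lambda-\frac2R-32\Lambda\Big)W'\ge BP^+=2M.
\]
As $Lu\le M$, the strong maximum principle excludes $\omega(X)>\sigma_*$. Hence $d(X)\le Ra$, and $|\nabla\omega-e|\le4\sqrt{\Lambda d}\le4\sqrt{R\Lambda}\,|e|$ at $X$. In particular $\nabla\omega(X)\ne0$. Since $L\omega-A'=\kappa-4N\Lambda$, the quantity \eqref{eq:residual} is at least $\kappa P^-/4$ at points near $X$ where $\omega<\sigma_*$. Thus $L[W(\omega)]-f(W(\omega))$ has a positive lower bound near $X$, and Lemma~\ref{lem:touch} gives a contradiction.

The claim is proved. At the points $(0,\sigma e/a)$, with $\sigma\to0^+$, it yields $P_u\le W'(0)=P_u-\eta$, which is absurd.

\medskip\noindent{\it Case $i=2$.} Extend $W$ linearly, with slope $P_2(w_*)\in(0,P^-]$. We claim that $v\ge W(\varphi)$ wherever $\varphi\ge0$. Otherwise $\varphi-W^{-1}(v)$ has a maximum $\lambda>0$ over this set, at some point $X$. Then $\varphi(X)>0$ and $v(X)>0$. With $\omega=\varphi-\lambda$, we have $v\ge W(\omega)$ near $X$, with equality at $X$.

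Where $\omega>\sigma_*$ we have $L[W(\omega)]\le AP^-=\delta/2$. As $Lv\ge\delta$, this excludes $\omega(X)>\sigma_*$. So $v(X)\le w_*$, and \eqref{eq:crude} gives $d(X)\le Ca$. Therefore $|\nabla\omega-e|\le C\sqrt\Lambda\,|e|$ at $X$. Since $L\omega-B'=-\kappa+4N\Lambda$, we see from \eqref{eq:residual} that $L[W(\omega)]-f(W(\omega))$ has a negative upper bound near $X$. This again contradicts Lemma~\ref{lem:touch}.

The claim now yields $P_v\ge W'(0)=P_u+\eta$, contrary to \eqref{eq:slopes}.
\end{proof}

We can now prove the comparison principle. In view of Section~\ref{sec:terrace}, we state it in a form that lets the two solutions share plateaus at stable states. Let
\[
S=\R\setminus\bigcup_{i=0}^I(\theta_{2i}-r,\theta_{2i}+r),
\]
and write $a\prec b$ if either $a<b$ or $a=b\notin S$. The {\bf hull} of a pair of solutions is the closure, for locally uniform convergence, of the set of its translates in $x$. By Theorem~\ref{th:exist}, it is a compact set of pairs of solutions.

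\begin{theo}[Avoidance of level sets]\label{th:avoid}
Let $f$ satisfy \eqref{H1}--\eqref{H2}, let $\mathcal H$ be the hull of a pair of solutions, and let $\rho>0$. Suppose that every $(u,v)\in\mathcal H$ satisfies
\begin{equation}\label{eq:sep}
u(t,x)\prec v(s,y)\quad\text{for }t,s\in[0,2\rho],\ |x-y|\le2\rho.
\end{equation}
Then $u\le v$ in $[0,\infty)\times\R^N$ for every $(u,v)\in\mathcal H$.
\end{theo}

\begin{proof}
Choose open sets $O_k\subset\R$, $k\ge1$, of measure at most $2^{-k}$, each containing all points which are not Lebesgue points of $f$. Let $g(\zeta)=e^{-|\zeta|}+\sum_k{\bf1}_{O_k}(\zeta)$ and
\[
Z(\zeta)=\frac12+\frac1{2\|g\|_{L^1}}\int_0^\zeta g\operatorname{sgn}f.
\]
Then $Z$ is continuous and $0\le Z\le1$. On each interval where $f>0$, it is strictly increasing, with derivative $+\infty$ at the non-Lebesgue points. The opposite signs hold where $f<0$.

A {\it crossing} consists of a pair $(u,v)\in\mathcal H$, two points $(t,x)$ and $(s,y)$, and a level $\zeta\in S$ such that $v(s,y)\le\zeta\le u(t,x)$. Fix $\ep>0$ and let
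\[
\Psi(t,s)=(t-s)^2+\ep(t+s).
\]
For $\gamma\ge0$ and $|h|\le2\rho$, define
\[
m_\gamma(h)=\min\Big\{\rho^2,\ \inf\big(\Psi(t,s)+\gamma Z(\zeta)\big)\Big\},
\]
where the infimum runs over all crossings with $x-y=h$. A crossing with $|x-y|\le2\rho$ and $\Psi<\rho^2$ has $|t-s|<\rho$ and $t+s<\rho^2/\ep$; by \eqref{eq:sep}, it also has $t,s>\rho$. We may always translate $y$ to the origin. So, by compactness, $m_\gamma$ is lower semicontinuous and each of its values below $\rho^2$ is attained by a crossing.

\medskip\noindent{\it Step 1: ordering before the first crossing.} We claim that, for $(u,v)\in\mathcal H$ and $|x-y|\le2\rho$,
\begin{equation}\label{eq:order}
\Psi(t,s)<m_0(x-y)\quad\Longrightarrow\quad u(t,x)\prec v(s,y).
\end{equation}
Let $\tau=t-s$ and $h=x-y$. Consider $w(s',y')=u(s'+\tau,y'+h)-v(s',y')$ for $\max\{0,-\tau\}\le s'\le s$. At the first of these times, $w\le0$ by \eqref{eq:sep}. None of the pairs of points involved gives a crossing, since $\Psi(s'+\tau,s')\le\Psi(t,s)$. Hence, where $w>0$, the values of $u$ and $v$ lie in the same component of $\R\setminus S$, and $Lw\le Kw$ by \eqref{H2}. The maximum principle gives $w\le0$, and \eqref{eq:order} follows.

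\medskip\noindent{\it Step 2: $m_0$ is constant on $\{|h|\le\rho\}$.} Fix $|h_1|\le\rho$, and let $h_0$ minimize $m_0(h)+2|h-h_1|^2$ over $|h|\le2\rho$. Suppose that $h_0\ne h_1$. Then $m_0(h_0)<m_0(h_1)\le\rho^2$, so $m_0(h_0)$ is attained by a crossing $(u,v)$, $(t_0,x_0)$, $(s_0,y_0)$, $\zeta$. By \eqref{eq:order}, we have $u(t,x)\prec v(s,y)$ whenever
\begin{equation}\label{eq:ball}
\Psi(t,s)+2|x-y-h_1|^2<\Psi(t_0,s_0)+2|h_0-h_1|^2;
\end{equation}
note that the right side is at most $\rho^2$, which forces $|x-y|\le2\rho$. Decreasing both times and using continuity, we get $u(t_0,\cdot+h_0)\le v(s_0,\cdot)$. Hence $u(t_0,x_0)=v(s_0,y_0)=\zeta$, and $\nabla u(t_0,x_0)=\nabla v(s_0,y_0)=:q$.

Let us check that $q\ne0$. Since $\zeta$ is not a stable state, either $f\ge0$ just above $\zeta$, or $f\le0$ just below $\zeta$. In the first case, take $(t,x)=(t_0,x_0)$ in \eqref{eq:ball}, and let $y_1=x_0-h_1\ne y_0$. For some $C>0$ we find that, near $(s_0,y_0)$, we have $v>\zeta$ and $Lv\ge0$ in the region
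\[
\{s\le s_0:\ 2|y-y_1|^2+C(s_0-s)<2|y_0-y_1|^2\}.
\]
The point $(s_0,y_0)$ is on its lateral boundary, so Hopf's lemma gives $q\ne0$. In the second case we fix $(s,y)=(s_0,y_0)$ and argue in the same way with $u$.

Now let $\tau=t_0-s_0$. For a small fixed $k>0$, the points $(s+\tau,\,y+h_0+k(s_0-s)q)$ and $(s,y)$ satisfy \eqref{eq:ball} when $s<s_0$ is close to $s_0$. As $\nabla u$ is continuous, we deduce that
\[
v(s,y)\ge u\big(s+\tau,y+h_0+k(s_0-s)q\big)\ge u(s+\tau,y+h_0)+\tfrac12k|q|^2(s_0-s)
\]
in a backward cylinder with vertex $(s_0,y_0)$. This contradicts Lemma~\ref{lem:touch}.

Thus $h_0=h_1$. Since $h_1$ was arbitrary, $|m_0(h)-m_0(h_1)|\le2|h-h_1|^2$ for all $|h|,|h_1|\le\rho$. So $m_0$ equals a constant $\mu$ on this ball.

\medskip
It suffices to prove that $\mu=\rho^2$. Indeed, \eqref{eq:order} then gives $u(t,\cdot)\le v(t,\cdot)$ for $2\ep t<\rho^2$, and $\ep$ is arbitrary. We assume from now on that $\mu<\rho^2$. For small $\gamma$, we then have $\mu\le m_\gamma\le\mu+\gamma<\rho^2$ on $\{|h|\le\rho\}$.

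\medskip\noindent{\it Step 3: optimal crossings for small $\gamma$.} Let $\gamma_n\to0^+$ and $|h_n|\le\rho/2$. Choose crossings $(u_n,v_n)$, $(t_n,x_n)$, $(s_n,y_n)$, $\zeta_n$ which attain $m_{\gamma_n}(h_n)$, with $y_n=0$. Along a subsequence they converge to a crossing $(u,v)$, $(t_0,x_0)$, $(s_0,y_0)$, $\zeta$ with $\Psi(t_0,s_0)=\mu$. As before, $u(t_0,x_0)=v(s_0,y_0)=\zeta$.

If $\partial_t\Psi(t_0,s_0)>0$, then \eqref{eq:order} and Step 2 give $u<\zeta$ at all points near $(t_0,x_0)$ with $t<t_0$. By the strong maximum principle, $f$ cannot be nonpositive just below $\zeta$. As $\zeta$ is not stable, this means that $f(\zeta)>0$. In the same way, $\partial_s\Psi(t_0,s_0)>0$ implies that $f(\zeta)<0$. The sum of the two derivatives is $2\ep$, so exactly one of them is positive. The change $(u,v)\mapsto(1-v,1-u)$, $f\mapsto-f(1-\cdot)$ exchanges the two cases. We may therefore assume that $f(\zeta)>0$, and choose constants $A,B$ with
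\[
0\le-\partial_s\Psi(t_0,s_0)<B<A<\partial_t\Psi(t_0,s_0).
\]

Write $\tilde u_n=u_n(t_n+\cdot,x_n+\cdot)$ and $\tilde v_n=v_n(s_n+\cdot,y_n+\cdot)$. There are $\delta>0$ and $0<\varrho\le\rho/8$ such that, for all large $n$ and with $Q$ as in Lemma~\ref{lem:tilt}:
\begin{itemize}
\item $f\ge\delta$ on $[\zeta_n-\delta,\zeta_n+\delta]$, and $\tilde u_n,\tilde v_n$ map $Q$ into this interval;
\item $[\zeta_n-\delta,\zeta_n]\subset S$, because a component of $\{f>0\}$ has a stable state only at its upper end;
\item $\Psi(t_n+t,s_n+s)-\Psi(t_n,s_n)\le At-Bs$ for $t,s\in[-\varrho,0]$.
\end{itemize}
Moreover $\tilde v_n(0,0)=\zeta_n$, since otherwise lowering the level would decrease $Z$. Likewise $\tilde u_n(0,0)=\zeta_n$, since otherwise lowering $t_n$ would decrease $\Psi$.

Let $(t,x),(s,y)\in Q$ satisfy $\min\{\tilde u_n(t,x),\zeta_n\}\ge\tilde v_n(s,y)$. They give a crossing at the level $\tilde v_n(s,y)$, and therefore
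\begin{equation}\label{eq:key}
At-Bs+m_{\gamma_n}(h_n)-m_{\gamma_n}(h_n+x-y)\ \ge\ \gamma_n\big(Z(\zeta_n)-Z(\tilde v_n(s,y))\big)\ \ge\ 0.
\end{equation}

\medskip\noindent{\it Step 4: for small $\gamma>0$, $m_\gamma$ is constant on $\{|h|\le\rho/4\}$.} Let $\Lambda=\gamma^{1/4}$ and $|h'|\le\rho/4$. Let $h$ minimize $m_\gamma+\Lambda|\cdot-h'|^2$ over the closed ball of radius $\rho$, and set $e=2\Lambda(h-h')$. Then $\Lambda|h-h'|^2\le\gamma=\Lambda^4$. For small $\gamma$ it follows that $|h|\le\rho/2$ and $|e|\le2\Lambda^{5/2}\le\Lambda^2$. By minimality,
\[
m_\gamma(h)-m_\gamma(h+z)\le e\cdot z+\Lambda|z|^2\quad\text{for }|z|\le\rho/2.
\]
Suppose that $e\ne0$ for a sequence $\gamma_n\to0$ and some $h_n'$. Then Step 3 applies, and \eqref{eq:key} shows that $\tilde u_n,\tilde v_n$ satisfy \eqref{eq:tilt}, with $A,B,\delta,\varrho$ independent of $n$. This contradicts Lemma~\ref{lem:tilt}. So for small $\gamma$ we have $h=h'$ for every $h'$, and $m_\gamma$ is constant as in Step 2.

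\medskip\noindent{\it Step 5: conclusion.} Apply Step 3 with $h_n=0$, and fix a large $n$. By Step 4, the two terms $m_{\gamma_n}$ in \eqref{eq:key} cancel.

Assume first that $\zeta_n$ is a Lebesgue point of $f$. Taking $(s,y)=(0,0)$ in \eqref{eq:key}, we see that $\tilde u_n<\zeta_n$ in $Q\cap\{t<0\}$. Now take $t=-k\eta$ and $s=-\eta$, where $B/A<k<1$ and $\eta>0$ is small. Then $At-Bs<0$, so
\[
\sup_{|x|\le\varrho}\tilde u_n(-k\eta,x)\le\inf_{|y|\le\varrho}\tilde v_n(-\eta,y).
\]
Lemma~\ref{lem:flat} gives $-kf(\zeta_n)\le-f(\zeta_n)$, which is false.

Assume next that $\zeta_n$ is not a Lebesgue point. For every small $\eta>0$ there is $|y|\le\varrho$ with $\tilde v_n(-\eta,y)\le\zeta_n-\delta\eta/2$. Otherwise, since $L\tilde v_n\ge\delta$ in $Q$, Duhamel's formula would give $\tilde v_n(0,0)\ge\zeta_n+\delta\eta/2-o(\eta)>\zeta_n$. We use this point and $(t,x)=(0,0)$ in \eqref{eq:key}, and obtain
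\[
B\eta\ge\gamma_n\big(Z(\zeta_n)-Z(\zeta_n-\delta\eta/2)\big).
\]
As $\eta\to0$, this contradicts $Z'(\zeta_n)=+\infty$. Hence $\mu=\rho^2$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $v(0,\cdot)-u(0,\cdot)\ge2\eta>0$. By uniform continuity there is $\rho>0$ such that $u(t,x)+\eta\le v(s,y)$ for $t,s\le2\rho$ and $|x-y|\le2\rho$. This inequality passes to the hull, so Theorem~\ref{th:avoid} gives \eqref{eq:comp}.

Fix $u_0$ and a point $(t,x)$. Let $E_\lambda$ be the set of values taken at $(t,x)$ by the solutions starting from $u_0+\lambda$. By \eqref{eq:comp}, $\sup E_\lambda\le\inf E_{\lambda'}$ for $\lambda<\lambda'$. So $E_\lambda$ is a single point except for countably many $\lambda$. Letting $(t,x)$ run over the rational points, we obtain $(i)$. In particular, $\mathcal G$ is dense.

For each integer $k\ge1$, consider the initial data having two solutions which differ by at least $1/k$ somewhere in $[0,k]\times\{|x|\le k\}$. By Theorem~\ref{th:exist} they form a closed set, and $\mathcal G$ is the complement of the union of these sets. This proves $(ii)$. Finally, $(iii)$ follows from Theorem~\ref{th:exist} and the uniqueness of the limit.
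\end{proof}

\section{Convergence to a terrace solution}\label{sec:terrace}

In this section $N=1$ and $f$ satisfies \eqref{H1}--\eqref{H3}. We start with the usual dead core barrier.

\begin{lem}\label{lem:core}
For every $\varrho>0$ there is $\eta>0$ with the following property. If $\theta$ is a stable state and a solution satisfies $u\le\theta+\eta$ in $[t_0-\varrho,t_0]\times[x_0-\varrho,x_0+\varrho]$, then $u(t_0,x_0)\le\theta$. The symmetric statement holds for lower bounds.
\end{lem}

\begin{proof}
Let $z=k(|x-x_0|^2+t_0-t)^{1/(1-\alpha)}$. For small $k>0$ we have $Lz\ge-Ck^{1-\alpha}z^\alpha\ge-k_0z^\alpha$. Choose $\eta<r$ smaller than the minimum of $z$ on the parabolic boundary. By \eqref{H3}, $L(u-\theta-z)\le0$ wherever $u-\theta>z$. Hence $u-\theta\le z$.
\end{proof}

We obtain the terrace by approximation from the main theorem of \cite{GKK}. That theorem applies to bounded reactions which have the signs in \eqref{H1}, are $C^1$ and Lipschitz on each component of the complement of the stable states, and have nonzero one-sided limits at these states. It provides a propagating terrace with stable platforms and compact waves.

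\begin{prop}\label{prop:terrace}
There is a propagating terrace with stable platforms and compact waves.
\end{prop}

\begin{proof}
Choose reactions $f_n$ of the above kind, with the same set $\Theta$, such that $|f_n|\le M+1$ and $f_n\to f$ in $L^1(0,1)$. Along a subsequence, their terraces have the same platforms. For a level $\zeta$ crossed by a wave of the $n$-th terrace, let $c_n(\zeta)$ be the speed of this wave, and $Y_n(\zeta)$ half the square of its slope at that level. Then $c_n$ is nonincreasing, $Y_n$ vanishes at the platforms, and
\[
Y_n'=c_n\sqrt{2Y_n}-f_n.
\]
Integrating from the lower platform of a wave if its speed is negative, and from the upper one otherwise, we get $Y_n\le M+1$. We also have $(\sqrt{2Y_n})'\ge\max c_n$ on $(0,\theta_{2I-1})$, and $(\sqrt{2Y_n})'\le\min c_n$ on $(\theta_1,1)$. So the speeds are bounded.

Passing to the limit along a subsequence, we find a Lipschitz function $Y\ge0$ with $Y(0)=Y(1)=0$ and
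\begin{equation}\label{eq:Y}
Y'=c\sqrt{2Y}-f\quad\text{a.e.\ in }(0,1).
\end{equation}
Here $c$ is a nonincreasing step function, which jumps only at stable states where $Y=0$. The function $Y$ has no zero outside $\Theta$, because it would be strictly monotone near such a zero. It has no zero at an unstable state $\theta$ either: we would have $Y'<0$ just above $\theta$ if $c(\theta)\le0$, and $Y'>0$ just below $\theta$ if $c(\theta)\ge0$.

On each component of $\{Y>0\}$ we solve $\phi'=-\sqrt{2Y(\phi)}$, and we extend $\phi$ by a constant if it reaches an endpoint. This gives a terrace with stable platforms. Its waves are compact by Lemma~\ref{lem:core}.
\end{proof}

We fix this terrace, and turn to the front-like solutions.

\begin{lem}\label{lem:ends}
Let $u$ be a front-like solution. After a translation in time, it has the following property:
\begin{equation}\label{eq:ends}
\begin{gathered}
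0\le u\le1,\text{ and for each }T>0\text{ there is }X>0\text{ such that, for }0\le t\le T,\\
u(t,x)=1\text{ if }x\le-X,\qquad u(t,x)=0\text{ if }x\ge X.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $\theta$ be stable and let $\theta<a<a'$, with $f<0$ on $(\theta,a']$. We claim that every solution with $v(0,\cdot)\le a$ satisfies $v\le\theta$ after a time which does not depend on $v$. Take $\eta<a-\theta$ as in Lemma~\ref{lem:core} with $\varrho=1$. Let $\delta=\inf_{[\theta+\eta,a']}|f|$ and $z(t)=\max\{\theta+\eta,a-\delta t\}$. As long as $v\le a'$, we have $L(v-z)\le0$ on $\{v>z\}$, and so $v\le z\le a$. By uniform continuity this persists for all times. Lemma~\ref{lem:core} now proves the claim.

The claim and its counterpart for lower bounds give $T_0$ such that $0\le u\le1$ for $t\ge T_0$. They also apply to the limits of $u(\cdot,\cdot+x_n)$ as $x_n\to\pm\infty$, which are solutions by Theorem~\ref{th:exist}. After increasing $T_0$, we infer that $u(t,x)\to0$ as $x\to+\infty$ and $u(t,x)\to1$ as $x\to-\infty$, locally uniformly in $t\ge T_0$. By Lemma~\ref{lem:core}, $u(T_0+1+\cdot,\cdot)$ satisfies \eqref{eq:ends}.
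\end{proof}

\begin{lem}\label{lem:trap}
Let $u$ be a solution satisfying \eqref{eq:ends}, and let $\Phi$ be a terrace solution whose waves are disjoint and in order for $t\ge t_1\ge0$. If $u\le\Phi$ for $t\in[t_1,t_1+1]$, then $u\le\Phi$ for all $t\ge t_1$. The same holds for the reverse inequality.
\end{lem}

\begin{proof}
Let $v(t,x)=\Phi(t,x-\ep)$ with $\ep>0$. If $\rho$ is small, then $y-\ep-c_js<x-c_jt$ for all $j$, all $t,s\in[t_1,t_1+2\rho]$ and all $|x-y|\le2\rho$. Hence $\Phi(t,x)\le v(s,y)$, and equality is possible only if the common value is a platform. So $u(t,x)\prec v(s,y)$. Apart from translates, the hull of $(u,v)$ contains only the constant pairs $(0,0)$ and $(1,1)$, which also satisfy \eqref{eq:sep}. Theorem~\ref{th:avoid}, with initial time $t_1$, gives $u\le v$. We conclude by letting $\ep\to0$. The other inequality is proved in the same way.
\end{proof}

The next lemma identifies the possible limits in a moving frame. This is where a nonzero speed is needed.

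\begin{lem}\label{lem:rigid}
Let $\phi_k,\dots,\phi_l$ be all the waves of the terrace which have a given speed $c\ne0$. Let $U\in W^{2,\infty}(\R)$ solve $U''+cU'+f(U)=0$ a.e., with $U=p_{k-1}$ near $-\infty$ and $U=p_l$ near $+\infty$. Then $U$ is nonincreasing, and consists of translates of $\phi_k,\dots,\phi_l$ joined by possibly empty plateaus.
\end{lem}

\begin{proof}
By the symmetry $U(z)\mapsto1-U(-z)$, we may assume that $c>0$. Let $F$ be a primitive of $f$. The function $\mathcal E=\frac12(U')^2+F(U)$ satisfies $\mathcal E'=-c(U')^2$.

Suppose that $U(z_0)=p_{j-1}$ and $U'(z_0)=0$, for some $z_0$ and some $k\le j\le l+1$. This is true for $j=k$. Let $z_1\ge z_0$ be maximal such that $U$ is constant between $z_0$ and $z_1$. If $z_1=\infty$, then $j=l+1$ and we are done. Otherwise $\mathcal E<F(p_{j-1})$ on $(z_1,\infty)$, so $U$ never takes the value $p_{j-1}$ again. Since $U$ ends at $p_l$, we must have $j\le l$ and $U<p_{j-1}$ on $(z_1,\infty)$.

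Just after $z_1$ we have $(e^{cz}U')'=-e^{cz}f(U)<0$. Hence $U'<0$ on a maximal interval $(z_1,z_2)$, which is bounded. There, $\frac12(U')^2$ is a function $\tilde Y$ of the level, and it solves \eqref{eq:Y} with speed $c$. As $c>0$, the function $(Y-\tilde Y)^2$ is nondecreasing on $[\max\{p_j,U(z_2)\},p_{j-1}]$. It vanishes at $p_{j-1}$, so $Y=\tilde Y$ on this interval. Both functions are positive inside their respective ranges and vanish at the ends, so $U(z_2)=p_j$. Thus $U$ is a translate of $\phi_j$ on $[z_1,z_2]$, and we repeat the argument from $z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:terrace}]
Let $u$ be front-like. By Lemma~\ref{lem:ends}, we may assume \eqref{eq:ends}. Choose $\xi^0$ so that the waves of $\Phi^0=\Phi(\cdot,\cdot;\xi^0)$ are disjoint and in order for $t\ge0$. For large $X$, the inequalities
\begin{equation}\label{eq:trap}
\Phi^0(t,x+X)\le u(t,x)\le\Phi^0(t,x-X)
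\end{equation}
hold for $t\in[0,1]$. By Lemma~\ref{lem:trap}, they hold for all $t\ge0$. Choose $R$ so that the $j$-th waves of both barriers lie in $\{|x-c_jt|\le R-1\}$, for every $j$. Outside these regions, $u$ coincides with $\Phi^0$ and equals a platform.

Let $c\ne0$ be one of the speeds, and set $\tilde u(t,z)=u(t,z+ct)$. For large $t$, this function equals a fixed platform near $z=-R$, and another one near $z=R$. The energy of Fife and McLeod \cite{FM} therefore satisfies
\[
\frac d{dt}\int_{-R}^Re^{cz}\Big(\frac12(\partial_z\tilde u)^2-F(\tilde u)\Big)dz=-\int_{-R}^Re^{cz}(\partial_t\tilde u)^2\,dz.
\]
It is bounded below, so the right side is integrable in time. By Theorem~\ref{th:exist}, there is a sequence $t_n\to\infty$ along which $\tilde u(t_n+\cdot,\cdot)$ converges, locally uniformly in $\R^2$, to a time-independent function $U$ satisfying the hypotheses of Lemma~\ref{lem:rigid}. We take the same sequence for all nonzero speeds. The positions of the waves in these limits define shifts $\xi_j$ for all $j$ with $c_j\ne0$. We set $\xi_j=\xi_j^0$ if $c_j=0$, and $\Phi=\Phi(\cdot,\cdot;\xi)$.

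Fix $0<\ep<1/3$. We claim that, for large $n$,
\begin{equation}\label{eq:local}
U(z+3\ep)\le\tilde u(t,z)\le U(z-3\ep)\quad\text{for }|z|\le R,\ t\in[t_n,t_n+1].
\end{equation}
By symmetry and compactness, it is enough to prove the upper bound near a given point $z_*$. If $U(z_*-2\ep)>U(z_*)$, it follows from the uniform convergence. Otherwise $U$ equals a platform $\theta$ on $[z_*-2\ep,z_*]$, and $U\le\theta$ on $[z_*-2\ep,\infty)$. Lemma~\ref{lem:core}, with $(1+|c|)\varrho\le\ep$, then gives $\tilde u(t,z)\le\theta\le U(z-3\ep)$ for $|z-z_*|\le\ep$ and large $n$. This proves \eqref{eq:local}.

Let $\Phi^\pm$ be the terrace solutions with shifts $\xi_j\pm3\ep$ if $c_j\ne0$, and $\xi_j^0\pm X$ if $c_j=0$. By \eqref{eq:trap} and \eqref{eq:local}, we have $\Phi^-\le u\le\Phi^+$ on $[t_n,t_n+1]\times\R$ for some large $n$. By Lemma~\ref{lem:trap}, this remains true for all $t\ge t_n$. Now $|\Phi^\pm-\Phi|\le C\ep$ for $|x|\ge R$, and for all $x$ if no speed is zero. Since $\ep$ is arbitrary, $(i)$ and $(ii)$ follow.

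Finally, suppose that $c_j=0$. In $\Phi^0$, replace $\phi_j$ by the stationary profile of width $3w_j$ which descends along $\phi_j$, climbs back along its mirror image, and descends again. Move the waves $\phi_{j+1},\dots,\phi_J$ to the right by $2w_j$. The result is a front-like solution. At every time, its uniform distance to any nonincreasing function is at least $(p_{j-1}-p_j)/2$. Since terrace solutions are nonincreasing in $x$, this proves $(iii)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{CDN} A. Cesaroni, N. Dirr, M. Novaga, Homogenization of a semilinear heat equation, arXiv:1607.02340.
\bibitem{CGG} Y.-G. Chen, Y. Giga, S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, {\it J. Differential Geom.} 33 (1991).
\bibitem{Deg} H. Deguchi, Existence, uniqueness and non-uniqueness of weak solutions of parabolic initial-value problems with discontinuous nonlinearities, {\it Proc. Roy. Soc. Edinburgh Sect. A} 135 (2005).
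\bibitem{DT} P. Dr\'abek, P. Tak\'a\v c, Convergence to traveling waves in the Fisher--Kolmogorov equation with a non-Lipschitzian reaction term, arXiv:1605.05506.
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, {\it Trans. Amer. Math. Soc.} 366 (2014).
\bibitem{ES} L. C. Evans, J. Spruck, Motion of level sets by mean curvature I, {\it J. Differential Geom.} 33 (1991).
\bibitem{FN} E. Feireisl, J. Norbury, Some existence, uniqueness and nonuniqueness theorems for solutions of parabolic equations with discontinuous nonlinearities, {\it Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991).
\bibitem{FY} X. Fern\'andez-Real, H. Yu, Generic properties in free boundary problems, arXiv:2308.13209.
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Rational Mech. Anal.} 65 (1977).
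\bibitem{FW} H. Fujita, S. Watanabe, On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations, {\it Comm. Pure Appl. Math.} 21 (1968).
\bibitem{GG} M.-H. Giga, Y. Giga, Evolving graphs by singular weighted curvature, {\it Arch. Rational Mech. Anal.} 141 (1998).
\bibitem{GK} T. Giletti, H.-Y. Kim, Convergence to a terrace solution in multistable reaction-diffusion equation with discontinuities, arXiv:2207.14565.
\bibitem{GKK} T. Giletti, H.-Y. Kim, Y.-J. Kim, Terrace solutions for non-Lipschitz multistable nonlinearities, arXiv:2208.01505.
\bibitem{HS} J. Hofbauer, P. L. Simon, An existence theorem for parabolic equations on $\R^N$ with discontinuous nonlinearity, {\it Electron. J. Qual. Theory Differ. Equ.} (2001).
\bibitem{Ilm} T. Ilmanen, Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature, {\it J. Differential Geom.} 38 (1993).
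\bibitem{Kim} I. C. Kim, A free boundary problem arising in flame propagation, {\it J. Differential Equations} 191 (2003).
\bibitem{LRS} R. Laister, J. C. Robinson, M. Sierzega, A necessary and sufficient condition for uniqueness of the trivial solution in semilinear parabolic equations, arXiv:1701.04860.
\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{MM} M. Marcus, V. J. Mizel, Absolute continuity on tracks and mappings of Sobolev spaces, {\it Arch. Rational Mech. Anal.} 45 (1972).
\bibitem{McK} H. P. McKean, Nagumo's equation, {\it Adv. Math.} 4 (1970).
\bibitem{Pol} P. Pol\'a\v cik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\R$, {\it Mem. Amer. Math. Soc.} 264 (2020).
\bibitem{Tar} L. Tartar, Compensated compactness and applications to partial differential equations, in {\it Nonlinear Analysis and Mechanics: Heriot-Watt Symposium}, Vol. IV, Pitman, 1979.
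\end{thebibliography}

\end{document}
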